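\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\E{\mathbf E}
\newcommand\PP{\mathbf P}
\newcommand\cE{\mathcal E}
\newcommand\e{\mathrm e}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\osc{osc}

\begin{document}

\title[A Short Proof of the Feynman-Kac Formula with Gaussian Noise]
{A Short Proof of the Feynman-Kac Formula for One-Dimensional
Schr\"odinger Operators with Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\hat H=-\frac12\Delta+V+\xi$ act on the line, the half line, or a bounded
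interval, with Dirichlet or Robin conditions at the endpoints. Here $\xi$ is a
stationary Gaussian noise and $V$ has superlogarithmic growth. Gaudreau Lamarre
proved that $\e^{-t\hat H}$ is trace class, and that its kernel and trace are
given by Feynman-Kac formulas. We give a short proof of that theorem in its
full generality. We fix the noise, and we bound the second moment of an
approximate Feynman-Kac weight by the heat kernel of the operator with doubled
perturbation. No moment estimates for local times and no convergence of
eigenfunctions are needed. The proof also shows that the Feynman-Kac kernel has
a jointly continuous modification.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\geq0$ be a potential on an open interval $I$, and let $\xi=\Xi'$ be the
distributional derivative of a continuous Gaussian process $\Xi$ with
stationary increments. This paper concerns the random operator
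\[\hat H=-\tfrac12\Delta+V+\xi.\]
When $\xi$ is white noise, the examples include, up to scaling, the Anderson
Hamiltonian on a bounded interval and the stochastic Airy operator.

Although $\xi$ need not have point values, it can be integrated against the
local time $L_t$ of a Brownian bridge. For $I=\R$, this suggests that the kernel
of $\e^{-t\hat H}$ is
\begin{equation}\label{eq:intro}
\frac{\e^{-(x-y)^2/2t}}{\sqrt{2\pi t}}\,
\E^{x,y}_t\Big[\e^{-\langle L_t,V\rangle-\xi(L_t)}\Big].
\end{equation}
Gaudreau Lamarre \cite[Theorem 2.24]{GL} proved this formula, its versions with
boundary conditions, and the corresponding trace formula. Our aim is to give a
simpler proof of that theorem.

The rest of the introduction describes the argument and its sources. Section
\ref{sec:main} states the results. Section \ref{sec:outline} deduces them from
four propositions, which are proved in Sections \ref{sec:form} and
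\ref{sec:semigroup}. Appendix \ref{app:meas} deals with measurability, and
Appendix \ref{app:quoted} states the textbook theorems that we quote. No result
of \cite{GL} is used.

\subsection{Overview of the Argument}

The proof in \cite{GL} mollifies the noise and has three substantial parts.
\begin{enumerate}
\item The classical Feynman-Kac formula is obtained for each boundary
condition, partly from the literature and partly by additional limit arguments.
\item Each eigenvalue and eigenfunction of the mollified operator is shown to
converge, by compactness and induction.
\item The mollified kernels are shown to converge in mean square over the
noise. This requires exponential moments of boundary local times and of
$\|L_t\|_q^2$, for three processes and their bridges, and it uses a large
deviation theorem for self-intersection local time.
\end{enumerate}

We approximate the noise and the Robin terms together by bounded potentials
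$W_n$, and we keep the noise fixed. Write $p_U$ for the heat kernel of
$-\frac12\Delta+U$, and $\Pi$ for the free one. Part (3) is replaced by the
inequality
\begin{equation}\label{eq:idea}
\Pi(t;x,y)\,\E^{x,y}_t\Big[\big(\e^{-\langle L_t,V+W_n\rangle}\big)^2\Big]
\leq p_{V+2W_n}(t;x,y).
\end{equation}
The form estimate needed to define $\hat H$ applies to $2W_n$ as well as to
$W_n$, and in one dimension a form estimate bounds the heat kernel pointwise.
So the right side of \eqref{eq:idea} is bounded in $n$, and the weights are
uniformly integrable.

The same form estimate makes the kernels equicontinuous, so they converge at
every point. This replaces part (2) and also covers the diagonal, which the
trace formula needs. Part (1) reduces to the Neumann case, since the Robin terms
are included in $W_n$ and Dirichlet conditions are monotone limits of Robin
conditions.

\subsection{Earlier Work}

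Formulas of the type \eqref{eq:intro} were obtained for the stochastic Airy
operator by Gorin and Shkolnikov \cite{GS} and by Gaudreau Lamarre and
Shkolnikov \cite{GLS}, through random tridiagonal matrices. The general theorem,
and the plan of proving it by regularizing the noise, are from \cite{GL}. Later
work treats trace moments for matrix-valued noise \cite{GL2} and applies the
theorem to covariances of traces \cite{DGL}. We know of no other proof of the
general theorem.

Our tools are not new individually. The definition of $\hat H$ by integration
by parts goes back to Fukushima and Nakao \cite{FN}. The comparison of $V$ with
the unit-scale increments of $\Xi$ comes from Ram\'irez, Rider and Vir\'ag
\cite{RRV}, and is also used in \cite{BV,Mi,GL}; Section \ref{sec:form} is a
variant of it. Approximating a singular potential through its primitive is
standard in Sturm-Liouville theory \cite{SS}. Squaring a Feynman-Kac weight to
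double the potential is a classical device for Kato class potentials
\cite[Section B.1]{Si82}, and Chen \cite{Ch} bounds quenched Feynman-Kac
functionals of Gaussian noise by principal eigenvalues. It is also well known
that mapping properties of an operator yield a continuous kernel; see, for
example, \cite{BGP}. Our contribution is the observation that these tools
together remove the need for the estimates listed above.

Feynman-Kac semigroups with distributional potentials have also been studied
through additive functionals of zero energy \cite{GRS,CFKZ}. We do not use that
theory.

\section{Main Results}\label{sec:main}

All functions are real. We write $\langle\cdot,\cdot\rangle$ for the integral of
a product over $I$, $\|\cdot\|_q$ for the norm of $L^q=L^q(I)$, and $\bar I$ for
the closure of $I$. The probability space of the noise is complete. The
following three assumptions are in force throughout.

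\begin{assumption}\label{as:domain}
The interval $I$ is $\R$ (\textbf{Case 1}), $(0,\infty)$ (\textbf{Case 2}), or
$(0,b)$ (\textbf{Case 3}). Each endpoint $c\in\partial I$ carries a parameter
$\alpha_c\in[-\infty,\infty)$. A finite value stands for the Robin condition
$f'(0)+\alpha_0f(0)=0$ or $-f'(b)+\alpha_bf(b)=0$. The value $-\infty$ stands
for the Dirichlet condition $f(c)=0$.
\end{assumption}

\begin{assumption}\label{as:potential}
The function $V:I\to[0,\infty)$ is locally integrable on $\bar I$. In Cases 1
and 2, $V(x)/\log|x|\to\infty$ as $|x|\to\infty$.
\end{assumption}

\begin{assumption}\label{as:noise}
The process $\Xi:\R\to\R$ is centered Gaussian, with continuous paths,
stationary increments, and $\Xi(0)=0$. There are $c_\gamma>0$ and
$q_1,\dots,q_\ell\in[1,2]$ such that
\begin{equation}\label{eq:variance}
\E\Big[\Big(\int g\dd\Xi\Big)^2\Big]\leq c_\gamma\sum_{i=1}^\ell\|g\|_{q_i}^2
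\end{equation}
for every step function $g$ with compact support in $\bar I$. The integral here
is a finite linear combination of increments of $\Xi$.
\end{assumption}

\begin{remark}
In \cite{GL} the noise has a covariance $\gamma$, the left side of
\eqref{eq:variance} is written $\|g\|_\gamma^2$, and the bound is assumed for
all compactly supported c\`adl\`ag functions. The hypotheses of
\cite[Theorem 2.24]{GL} therefore imply ours. Potentials that are only bounded
below are covered by adding a constant.
\end{remark}

\subsection{Self-Adjoint Operator}

Let $\mathrm H^1$ be the Sobolev space on $I$, with
$\|f\|_{\mathrm H^1}^2=\|f'\|_2^2+\|f\|_2^2$. Its elements are continuous on
$\bar I$, and for a constant $c_I\geq1$,
\begin{equation}\label{eq:sobolev}
|f(x)|\leq c_I\|f\|_{\mathrm H^1},\qquad
|f(x)-f(y)|\leq|x-y|^{1/2}\|f\|_{\mathrm H^1}.
\end{equation}
Let $\mathrm H^1_V$ be the Hilbert space of those $f\in\mathrm H^1$ for which
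\[\|f\|_*^2:=\|f'\|_2^2+\langle1+V,f^2\rangle<\infty.\]
Smooth functions with compact support in $\bar I$ are dense in $\mathrm H^1_V$:
cut off, and then approximate in $\mathrm H^1$, hence uniformly. For such $f$,
the noise form is the Riemann-Stieltjes integral
\[Q(f):=\int_If^2\dd\Xi.\]
It equals $-\langle(f^2)',\Xi\rangle$, plus $f(b)^2\Xi(b)$ in Case 3, as in
\cite{GL}. We reprove the construction of the operator from
\cite[Propositions 2.9 and 2.10]{GL}.

\begin{proposition}\label{prop:operator}
Almost surely, $Q$ extends uniquely to a continuous quadratic form on
$\mathrm H^1_V$, and the form
\[\hat\cE(f):=\tfrac12\|f'\|_2^2+\langle V,f^2\rangle+Q(f)
-\tfrac12\sum_{c:\,\alpha_c>-\infty}\alpha_cf(c)^2\]
with domain
$D:=\{f\in\mathrm H^1_V:f(c)=0\text{ whenever }\alpha_c=-\infty\}$
is densely defined in $L^2$, closed, and bounded below.
\end{proposition}

We define $\hat H$ as the self-adjoint operator associated with $\hat\cE$.

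\subsection{Semigroup}

\begin{definition}
Let $Z$ be a standard Brownian motion on $\bar I$, reflected at $\partial I$ and
independent of $\Xi$. Its transition density $\Pi(t;x,y)$ is the Neumann heat
kernel of $\frac12\Delta$ on $I$, given by the method of images. For $x,y\in I$,
let $\PP^{x,y}_t$ be the law of the bridge of $Z$ from $x$ to $y$ in time $t$,
and let $\E^{x,y}_t$ be the expectation under that law, with $\Xi$ held fixed.

The local time $L_t=(L_t^a)_{a\in\bar I}$ is the continuous, compactly supported
function such that $\int_0^tU(Z_s)\dd s=\langle L_t,U\rangle$ for all Borel
$U\geq0$. The boundary local time at $c\in\partial I$ is
\begin{equation}\label{eq:boundary}
\mathfrak L^c_t:=\lim_{\eps\to0}\frac1{2\eps}\int_0^t
\mathbf 1_{\{|Z_s-c|<\eps\}}\dd s=\tfrac12L^c_t.
\end{equation}
\end{definition}

\begin{definition}\label{def:integral}
As in \cite{GL}, we use Karandikar's pathwise integral \cite{Ka}. Let $f$ be
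continuous on $\bar I$ with compact support, and let $S$ be the convex hull of
that support. Traverse $S$ from left to right, recording the value of $f$ at
the start and each time it differs by $2^{-n}$ from the last record. Let
$f^{(n)}$ be the step function equal to the last record on $S$ and to zero
elsewhere, so that $\|f^{(n)}-f\|_\infty\leq2^{-n}$. Set
$\xi(f):=\lim_n\int f^{(n)}\dd\Xi$ if the limit exists, and $\xi(f):=0$
otherwise.
\end{definition}

\begin{definition}
With the conventions $-\infty\cdot0=0$ and $\e^{-\infty}=0$, the Feynman-Kac
weight and kernel are
\[M:=\exp\Big(-\langle L_t,V\rangle-\xi(L_t)
+\sum_{c\in\partial I}\alpha_c\mathfrak L^c_t\Big),\qquad
\hat K(t;x,y):=\Pi(t;x,y)\,\E^{x,y}_t[M].\]
We also write $\hat K(t)$ for the integral operator with this kernel.
\end{definition}

\begin{theorem}[Feynman-Kac Formula]\label{thm:main}
Almost surely, for all $t>0$, $\e^{-t\hat H}$ is a trace class (hence
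Hilbert-Schmidt) integral operator, with a kernel $\hat p(t;x,y)$ that is
continuous on $(0,\infty)\times\bar I^2$. Moreover, for each $t>0$:
\begin{enumerate}
\item $\e^{-t\hat H}=\hat K(t)$ almost surely;
\item $\Tr[\e^{-t\hat H}]=\int_I\hat K(t;x,x)\dd x<\infty$ almost surely;
\item for each $x,y\in I$, $\hat K(t;x,y)=\hat p(t;x,y)$ almost surely.
\end{enumerate}
\end{theorem}

\begin{remark}
The trace class property and items (1) and (2) make up
\cite[Theorem 2.24]{GL}. Item (3) gives the continuous modification that is
anticipated in a remark following that theorem. The proof in \cite{GL} also
bounds moments over the noise, such as $\E[\|\hat K(t)\|_2^2]$. Those bounds are
not part of the theorem, and we do not recover them.
\end{remark}

\section{Proof Outline}\label{sec:outline}

This section contains the whole argument, except for the proofs of Propositions
\ref{prop:form}, \ref{prop:kernel}, \ref{prop:classical} and
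\ref{prop:integral}.

\subsection{Outline for Proposition \ref{prop:operator}}

If $U$ is bounded below and locally integrable on $\bar I$, let
\[\cE_U(f):=\tfrac12\|f'\|_2^2+\langle U,f^2\rangle,\]
with domain the set of $f\in\mathrm H^1$ for which this is finite. This form is
closed and densely defined. We call its operator $H_U$; the boundary conditions
are Neumann.

\begin{definition}
Put $b:=1$ in Cases 1 and 2, and let $\delta_n:=b/n$. Let $\Xi_n$ be the
continuous function that agrees with $\Xi$ on $\delta_n\mathbb Z\cap[-nb,nb]$,
is affine between consecutive points of this set, and is constant on each side
of $[-nb,nb]$. When all $\alpha_c$ are finite, define the bounded potential
\[W_n(x):=\Xi_n'(x)-\sum_{c\in\partial I}\frac{\alpha_c}{2\delta_n}
\mathbf 1_{\{|x-c|<\delta_n\}},\qquad x\in I.\]
\end{definition}

\begin{proposition}\label{prop:form}
Almost surely, $Q$ extends uniquely to a continuous quadratic form on
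$\mathrm H^1_V$, and if all $\alpha_c$ are finite, there are $\eps_n\to0$ such
that
\begin{equation}\label{eq:approx}
|\cE_{V+W_n}(f)-\hat\cE(f)|\leq\eps_n\|f\|_*^2,\qquad f\in\mathrm H^1_V.
\end{equation}
\end{proposition}

We deduce Proposition \ref{prop:operator}. Suppose first that all $\alpha_c$ are
finite. Choose $m$ such that $\eps_n\leq\frac1{16}$ for $n\geq m$, and let
$C_0:=\max_{n\leq m}\|W_n\|_\infty$. Comparing $W_n$ with $W_m$ through
\eqref{eq:approx} when $n>m$, we get
\[|\langle W_n,f^2\rangle|\leq\tfrac18\|f\|_*^2+C_0\|f\|_2^2
\qquad\text{for all }n.\]
Also $\cE_V(f)\geq\frac12\|f\|_*^2-\frac12\|f\|_2^2$. Hence, with
$C:=2C_0+\frac12$, for all $n$ and all $f\in\mathrm H^1_V$,
\begin{equation}\label{eq:lower}
\min\big\{\cE_{V+W_n}(f),\ \cE_{V+2W_n}(f),\ \hat\cE(f)\big\}
\geq\tfrac14\|f\|_*^2-C\|f\|_2^2,
\end{equation}
where the bound for $\hat\cE$ follows by letting $n\to\infty$. Since $\hat\cE$
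is continuous on $\mathrm H^1_V$, the form $\hat\cE+C\|\cdot\|_2^2$ is
equivalent to $\|\cdot\|_*^2$. Thus $\hat\cE$ is closed and bounded below.

In general, $\hat\cE$ is the restriction to $D$ of the form obtained by
replacing each infinite $\alpha_c$ with $0$. The subspace $D$ is closed in
$\mathrm H^1_V$ by \eqref{eq:sobolev}, and it is dense in $L^2$ because it
contains $C_c^\infty(I)$. This proves Proposition \ref{prop:operator}, and it
shows that the bound on $\hat\cE$ in \eqref{eq:lower} holds on $D$ in every
case.

\subsection{Outline for Theorem \ref{thm:main}}

\subsubsection{Step 1. Three Ingredients}

Call a semibounded self-adjoint operator $A$ on $L^2$ \emph{$C$-coercive} if its
form $\mathfrak a$ has domain contained in $\mathrm H^1$ and satisfies
$\mathfrak a(f)\geq\frac14\|f\|_{\mathrm H^1}^2-C\|f\|_2^2$ there.

\begin{proposition}\label{prop:kernel}
Let $A$ be $C$-coercive. Then $\e^{-tA}$ has an integral kernel $p_A(t;x,y)$
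that is continuous on $(0,\infty)\times\bar I^2$, and for each $t>0$:
\begin{enumerate}
\item $|p_A(t;x,y)|$ is bounded by a constant that depends only on $C$, $t$ and
$I$;
\item $\Tr[\e^{-tA}]=\int_Ip_A(t;x,x)\dd x$, as elements of $[0,\infty]$;
\item if the operators $A_n$ are $C$-coercive and $\e^{-tA_n}\to\e^{-tA}$
strongly, then $p_{A_n}(t;x,y)\to p_A(t;x,y)$ for all $x,y$.
\end{enumerate}
\end{proposition}

Each $H_U$ is $C$-coercive for some $C$, and so is $\hat H$ by
\eqref{eq:lower}. We write $p_U:=p_{H_U}$ and $\hat p:=p_{\hat H}$.

\begin{proposition}\label{prop:classical}
If $U$ is bounded below and locally integrable on $\bar I$, then for all $t>0$
and $x,y\in I$,
\[p_U(t;x,y)=\Pi(t;x,y)\,\E^{x,y}_t\big[\e^{-\langle L_t,U\rangle}\big].\]
\end{proposition}

\begin{proposition}\label{prop:integral}
If $f$ is continuous on $\bar I$ with compact support, then
$\langle f,\Xi_n'\rangle\to\xi(f)$ in probability.
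\end{proposition}

\subsubsection{Step 2. Trace Class Property}

Tile $\bar I$ by the cells $J_j:=[jb,(j+1)b]$, where $j\in\mathbb Z$ in Case 1,
$j\geq0$ in Case 2, and $j=0$ in Case 3. Let $v_j:=1+\inf_{J_j\cap I}V$. In
Cases 1 and 2, Assumption \ref{as:potential} gives
\begin{equation}\label{eq:growth}
v_j/\log|j|\to\infty\qquad\text{as }|j|\to\infty.
\end{equation}
By \eqref{eq:lower}, almost surely,
\[\hat\cE(f)\geq\sum_j\tfrac14\int_{J_j}\big((f')^2+v_jf^2\big)\dd x
-C\|f\|_2^2,\qquad f\in D.\]
The right side is the form of a direct sum of Neumann operators on the cells.
That operator has an orthogonal basis of cosine eigenfunctions, with eigenvalues
$\frac14\big((\pi k/b)^2+v_j\big)-C$ for $k\geq0$. By the min-max principle,
for all $t>0$ at once,
\[\Tr[\e^{-t\hat H}]\leq\e^{Ct}\sum_j\e^{-tv_j/4}
\sum_{k\geq0}\e^{-t(\pi k/2b)^2},\]
which is finite by \eqref{eq:growth}. Together with Proposition
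\ref{prop:kernel}, this proves the first sentence of Theorem \ref{thm:main}.

\subsubsection{Step 3. The Pointwise Formula without Dirichlet Conditions}

We prove item (3) when all $\alpha_c$ are finite, which includes Case 1. Fix
$t,x,y$, and let
\[M_n:=\e^{-\langle L_t,V+W_n\rangle}.\]
Apply Proposition \ref{prop:integral} to $f=L_t$, conditionally on the bridge,
and use \eqref{eq:boundary} for the boundary terms of $W_n$. This shows that
$M_n\to M$ in probability under the joint law of $\Xi$ and the bridge. Pass to a
deterministic subsequence along which the convergence is almost sure. By
Fubini's theorem, for almost every realization of $\Xi$,
\[M_n\to M\qquad\PP^{x,y}_t\text{-almost surely}.\]
Fix such a realization for which \eqref{eq:approx} and \eqref{eq:lower} also
hold.

Since $V\geq0$, we have $M_n^2\leq\e^{-\langle L_t,V+2W_n\rangle}$. Proposition
\ref{prop:classical} then gives
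\[\Pi(t;x,y)\,\E^{x,y}_t[M_n^2]\leq p_{V+2W_n}(t;x,y).\]
By \eqref{eq:lower} and Proposition \ref{prop:kernel} (1), the right side is
bounded in $n$. Hence $(M_n)$ is uniformly integrable under $\PP^{x,y}_t$, and
\[\hat K(t;x,y)=\lim_n\Pi(t;x,y)\,\E^{x,y}_t[M_n]=\lim_np_{V+W_n}(t;x,y).\]
By \eqref{eq:approx} and \eqref{eq:lower},
\[|\cE_{V+W_n}(f)-\hat\cE(f)|\leq4\eps_n\big(\hat\cE(f)+C\|f\|_2^2\big).\]
So $\e^{-tH_{V+W_n}}\to\e^{-t\hat H}$ strongly, by Theorem
\ref{thm:forms} (N). By Proposition \ref{prop:kernel} (3), the limit above
equals $\hat p(t;x,y)$.

\subsubsection{Step 4. Dirichlet Conditions}

For integers $m\geq0$, replace each infinite $\alpha_c$ with $-m$, and mark the
resulting objects with a superscript $m$. The forms
\[\hat\cE^m(f)=\hat\cE^0(f)+\frac m2\sum_{c:\,\alpha_c=-\infty}f(c)^2,
\qquad f\in\mathrm H^1_V,\]
increase with $m$, so they satisfy \eqref{eq:lower} with a common $C$. Their
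limit is $\hat\cE$ on $D$ and $+\infty$ off $D$. By Theorem
\ref{thm:forms} (M) and Proposition \ref{prop:kernel} (3),
$\hat p^m\to\hat p$ pointwise.

Fix $t,x,y$. By Step 3, almost surely,
$\hat K^m(t;x,y)=\hat p^m(t;x,y)<\infty$ for all $m$. In particular, the weight
with $m=0$ is $\PP^{x,y}_t$-integrable. As $m\to\infty$, the weights decrease to
$M$. Dominated convergence gives $\hat K^m(t;x,y)\to\hat K(t;x,y)$, which proves
item (3) in general.

\subsubsection{Step 5. Operator and Trace Formulas}

Fix $t>0$. Both $\hat K(t;x,y)$ and $\hat p(t;x,y)$ are jointly measurable in
$(x,y)$ and the noise (Appendix \ref{app:meas}). By item (3) and Fubini's
theorem, almost surely they agree at almost every $(x,y)\in I^2$. This is item
(1). For the same reason, almost surely $\hat K(t;x,x)=\hat p(t;x,x)$ for almost
every $x\in I$. Item (2) now follows from Proposition \ref{prop:kernel} (2) and
Step 2.

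\section{Proof of Proposition \ref{prop:operator}}\label{sec:form}

What remains is Proposition \ref{prop:form}. We use the cells $J_j$ and the
numbers $v_j$ defined just before \eqref{eq:growth}.

\subsection{Step 1. A Deterministic Inequality}

For continuous $F:\bar I\to\R$, let
\[\osc_jF:=\max_{J_j}F-\min_{J_j}F,\qquad
[F]:=\sup_j\frac{\osc_jF}{\sqrt{v_j}}.\]
Let $f\in\mathrm H^1_V$, and write $J_j=[l,r]$. Integration by parts gives
\[\int_{J_j}f^2\dd F
=f(r)^2\big(F(r)-F(l)\big)-\int_{J_j}2ff'\,\big(F-F(l)\big)\dd x.\]
Since $f(r)^2\leq\int_{J_j}(b^{-1}f^2+2|ff'|)\dd x$, it follows that
\[\Big|\int_{J_j}f^2\dd F\Big|
\leq[F]\sqrt{v_j}\int_{J_j}\big(b^{-1}f^2+4|ff'|\big)\dd x
\leq(2+b^{-1})[F]\int_{J_j}\big((f')^2+v_jf^2\big)\dd x.\]
The second inequality uses $v_j\geq1$ and
$2\sqrt{v_j}\,|ff'|\leq(f')^2+v_jf^2$. So if $[F]<\infty$, the series
$Q_F(f):=\sum_j\int_{J_j}f^2\dd F$ converges absolutely. It defines a quadratic
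form on $\mathrm H^1_V$, which is linear in $F$ and satisfies
\begin{equation}\label{eq:QF}
|Q_F(f)|\leq(2+b^{-1})\,[F]\,\|f\|_*^2.
\end{equation}

\subsection{Step 2. Proof of Proposition \ref{prop:form}}

We claim that, almost surely,
\begin{equation}\label{eq:osc}
[\Xi]<\infty\qquad\text{and}\qquad[\Xi_n-\Xi]\to0.
\end{equation}
For each fixed $j$, uniform continuity gives $\osc_j(\Xi_n-\Xi)\to0$, which
settles Case 3. In Cases 1 and 2, the variables $\osc_j\Xi$ are identically
distributed. By Fernique's theorem, $\E[\e^{\theta(\osc_0\Xi)^2}]<\infty$ for
some $\theta>0$, and hence
\[\sum_j\PP\big[\e^{\theta(\osc_j\Xi)^2}>|j|\big]<\infty.\]
By the Borel-Cantelli lemma and \eqref{eq:growth}, almost surely
$\osc_j\Xi/\sqrt{v_j}\to0$ as $|j|\to\infty$. On each cell, $\Xi_n$ is either
constant or an interpolation of values that $\Xi$ takes on that cell. Therefore
$\osc_j(\Xi_n-\Xi)\leq2\osc_j\Xi$ for all $n$ and $j$, and \eqref{eq:osc}
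follows.

By \eqref{eq:QF} and \eqref{eq:osc}, $Q_\Xi$ is a continuous extension of $Q$,
and it is unique by density. Now let all $\alpha_c$ be finite. We have
$Q_{\Xi_n}(f)=\langle\Xi_n',f^2\rangle$, and \eqref{eq:sobolev} gives
$|f(x)^2-f(c)^2|\leq2c_I\sqrt{\delta_n}\,\|f\|_*^2$ when $|x-c|<\delta_n$. Thus
\eqref{eq:approx} holds with
\[\eps_n:=(2+b^{-1})[\Xi_n-\Xi]
+c_I\sqrt{\delta_n}\sum_{c\in\partial I}|\alpha_c|,\]
which tends to zero. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:semigroup}

What remains are the three propositions of Step 1. The first two involve no
noise.

\subsection{Proof of Proposition \ref{prop:kernel}}

By coercivity and the spectral theorem, for $f\in L^2$,
\[\|\e^{-tA/2}f\|_{\mathrm H^1}^2
\leq4\sup_{\lambda\geq-C}(\lambda+C)\e^{-t\lambda}\,\|f\|_2^2
\leq4t^{-1}\e^{Ct}\|f\|_2^2.\]
Let $N:=2c_It^{-1/2}\e^{Ct/2}$. By \eqref{eq:sobolev} and the Riesz
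representation theorem, for each $x\in\bar I$ there is $\kappa^t_x\in L^2$ such
that
\begin{equation}\label{eq:riesz}
(\e^{-tA/2}f)(x)=\langle\kappa^t_x,f\rangle,\qquad
\|\kappa^t_x\|_2\leq N,\qquad
\|\kappa^t_x-\kappa^t_y\|_2\leq N|x-y|^{1/2}.
\end{equation}
Define
\[p_A(t;x,y):=\langle\kappa^t_x,\kappa^t_y\rangle=(\e^{-tA/2}\kappa^t_x)(y).\]
Then
$\langle p_A(t;x,\cdot),f\rangle=\langle\kappa^t_x,\e^{-tA/2}f\rangle
=(\e^{-tA}f)(x)$,
so $p_A$ is a kernel of $\e^{-tA}$. It is jointly continuous by
\eqref{eq:riesz} and the identity $\kappa^{t+s}_x=\e^{-sA/2}\kappa^t_x$ for
$s\geq0$. It is bounded by $N^2$, which proves (1).

For (2), take an orthonormal basis $(\varphi_k)$ of $L^2$. Tonelli's theorem and
Parseval's identity give
\[\Tr[\e^{-tA}]=\sum_k\|\e^{-tA/2}\varphi_k\|_2^2
=\int_I\sum_k\langle\kappa^t_x,\varphi_k\rangle^2\dd x
=\int_Ip_A(t;x,x)\dd x.\]

For (3), let $u$ and $w$ be the uniform probability densities on
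$I\cap(x-r,x+r)$ and $I\cap(y-r,y+r)$. By \eqref{eq:riesz},
\[|\langle u,\e^{-tA}w\rangle-p_A(t;x,y)|\leq2N^2\sqrt r,\]
and the same holds for every $A_n$. Since
$\langle u,\e^{-tA_n}w\rangle\to\langle u,\e^{-tA}w\rangle$, we get
\[\limsup_n|p_{A_n}(t;x,y)-p_A(t;x,y)|\leq4N^2\sqrt r.\]
Now let $r\to0$. \qed

\subsection{Proof of Proposition \ref{prop:classical}}

This is the classical Feynman-Kac formula. We include a proof because we need
it at every point. Let
$K_U(t;x,y):=\Pi(t;x,y)\,\E^{x,y}_t[\e^{-\langle L_t,U\rangle}]$.

Suppose first that $U$ is bounded. Expand $\exp(-\int_0^tU(Z_s)\dd s)$ in its
power series and use the Markov property. Since $\Pi(t;\cdot,\cdot)$ is the
kernel of $\e^{-tH_0}$, the operator with kernel $K_U(t;\cdot,\cdot)$ is
\[\sum_{k\geq0}(-1)^k\int_{0<s_1<\dots<s_k<t}
\e^{-s_1H_0}U\e^{-(s_2-s_1)H_0}\cdots U\e^{-(t-s_k)H_0}\dd s_1\cdots\mathrm ds_k.\]
This is the Dyson series of $\e^{-tH_U}$. So $K_U=p_U$ for almost every $(x,y)$,
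and it suffices to show that $K_U$ is continuous in $(x,y)$.

For $0<r<t/2$, the Markov property at times $r$ and $t-r$ gives
\[\Pi(t;x,y)\,\E^{x,y}_t\Big[\e^{-\int_r^{t-r}U(Z_s)\dd s}\Big]
=\big\langle\Pi(r;x,\cdot),\e^{-(t-2r)H_U}\Pi(r;y,\cdot)\big\rangle.\]
The right side is continuous in $(x,y)$, because $x\mapsto\Pi(r;x,\cdot)$ is
continuous into $L^2$. The left side differs from $K_U(t;x,y)$ by at most
$2r\|U\|_\infty\e^{t\|U\|_\infty}\Pi(t;x,y)$. Letting $r\to0$ exhibits $K_U$ as
a uniform limit of continuous functions.

For general $U$, apply the bounded case to $U_n:=\min\{U,n\}$. We have
$K_{U_n}\to K_U$ by bounded convergence. The forms $\cE_{U_n}$ increase to
$\cE_U$, so $p_{U_n}\to p_U$ by Theorem \ref{thm:forms} (M) and Proposition
\ref{prop:kernel} (3). \qed

\subsection{Proof of Proposition \ref{prop:integral}}

Let $g_n$ be the step function obtained by averaging $f$ over each interval
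$[i\delta_n,(i+1)\delta_n)$ contained in $\bar I$. Then
$\|g_n-f\|_\infty\to0$, and as soon as $[-nb,nb]$ contains the support of $f$,
\[\langle f,\Xi_n'\rangle=\int g_n\dd\Xi.\]
All the $g_n$ and all the $f^{(n)}$ of Definition \ref{def:integral} are
supported in one compact subinterval of $\bar I$. For step functions $g$
supported there, \eqref{eq:variance} gives
$\|\int g\dd\Xi\|_{L^2(\PP)}\leq C_f\|g\|_\infty$, with $C_f$ independent of
$g$.

The successive differences of the sequence $\int f^{(n)}\dd\Xi$ therefore have
$L^2(\PP)$ norm $O(2^{-n})$. So this sequence converges almost surely, and its
limit is $\xi(f)$ by definition. Since also
$\int(g_n-f^{(n)})\dd\Xi\to0$ in $L^2(\PP)$, the proposition follows. \qed

\appendix

\section{Measurability of the Kernels}\label{app:meas}

The local time is a Borel function of the path of $Z$, being a limit of
occupation averages; set it to zero on paths with no continuous occupation
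density. The break points of $f^{(n)}$ are first passage times or endpoints of
the support, so they are Borel functions of $f$. Hence $M$ is a Borel function
of the pair $(Z,\Xi)$. The law $\PP^{x,y}_t$ depends measurably on $(x,y)$,
because its finite-dimensional densities do. By Tonelli's theorem,
$\hat K(t;x,y)\in[0,\infty]$ is jointly measurable in $(x,y)$ and the noise.

Set $\hat p:=0$ on the null set where $\hat H$ was not constructed. For fixed
$(x,y)$, item (3) of Theorem \ref{thm:main} shows that $\hat p(t;x,y)$ is a
random variable; Steps 3 and 4 did not use its measurability. Being also
continuous in $(x,y)$, it is jointly measurable.

\section{Quoted Theorems}\label{app:quoted}

We regard a quadratic form as equal to $+\infty$ off its domain.

\begin{theorem}\label{thm:forms}
Let $\mathfrak a,\mathfrak a_1,\mathfrak a_2,\dots$ be closed, densely defined
quadratic forms on $L^2$ with a common lower bound, and let $A,A_1,A_2,\dots$ be
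their self-adjoint operators. Then $\e^{-tA_n}\to\e^{-tA}$ strongly for every
$t>0$, under either of the following conditions.
\begin{enumerate}
\item[(M)] $\mathfrak a_n(f)$ increases to $\mathfrak a(f)$ for every
$f\in L^2$.
\item[(N)] The forms have a common domain, on which
$|\mathfrak a_n(f)-\mathfrak a(f)|\leq\eps_n(\mathfrak a(f)+C\|f\|_2^2)$
for a constant $C$ and a sequence $\eps_n\to0$.
\end{enumerate}
\end{theorem}

Strong resolvent convergence is \cite[Theorem S.14]{RS1} under (M) (see also
\cite{Si78}), and it follows from \cite[Theorem VIII.25 (c)]{RS1} under (N). It
implies strong convergence of the semigroups by \cite[Theorem VIII.20]{RS1}.

We use the \emph{min-max principle} \cite[Theorem XIII.2]{RS4} in the following
form. If the closed, densely defined, semibounded forms of $A$ and $B$ satisfy
$\mathfrak a\geq\mathfrak b$, and $B$ has compact resolvent, then so does $A$,
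and the $k$th eigenvalue of $A$ is at least that of $B$ for every $k$.

\emph{Fernique's theorem} \cite{Fe} states that a centered Gaussian element $X$
of a separable Banach space satisfies $\E[\e^{\theta\|X\|^2}]<\infty$ for some
$\theta>0$. We apply it to $\Xi$ as an element of $C([0,b])$.

\end{document}
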